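# A short proof of the φ-transform theorem for Besov-type spaces with variable smoothness and integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the φ-transform characterization of the spaces $B^{s(\cdot),\phi}_{p(\cdot),q(\cdot)}(\mathbb R^n)$, due to Yang, Zhuo and Yuan. We rewrite a bound on the quasi-norm as a pointwise inequality, and regularize its right-hand side by a convolution in $L^1$. No maximal theorem or convolution inequality in a variable exponent space is needed. The same lemma gives the Peetre maximal and atomic characterizations, the Sobolev embedding and the trace theorem.

## 1. Introduction

### 1.1. The theorem

Let $p,q:\mathbb R^n\to(0,\infty]$ and $s:\mathbb R^n\to\mathbb R$, and put $\alpha=1/p$, $\beta=1/q$. We assume that $\alpha,\beta,s$ are bounded and that
$$
|\gamma(x)-\gamma(y)|\le \frac{C}{\log(e+1/|x-y|)}\quad(\gamma=\alpha,\beta,s),
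\qquad
|\alpha(x)-\alpha_\infty|\le\frac C{\log(e+|x|)}. \tag{1}
$$
Let $\phi:\mathbb R^n\times(0,\infty)\to(0,\infty)$ satisfy, for some $c_1,c_2\ge1$,
$$
\phi(x,2\ell)\le c_1\phi(x,\ell),\qquad \phi(x,\ell)\le c_2\phi(y,\ell)\quad\text{if }|x-y|\le\ell. \tag{2}
$$
For a cube $P$ with centre $x$ and side $\ell=\ell(P)$, write $\phi(P)=\phi(x,\ell)$. These hypotheses follow from those of [YZY]. Subscripts $-$ and $+$ denote infimum and supremum. Throughout,
$$
\tau=\log_2c_1,\qquad r=\min\{1,p_-\},\qquad \kappa=\alpha_++\beta_+ .
$$

Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$. A dyadic cube $P$ has lower left corner $x_P$, and we put $J_P=\max\{0,-\log_2\ell(P)\}$. Let $\varrho(g)=\int|g(x)|^{p(x)}dx$, where $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$. For sequences $g=(g_j)_{j\ge0}$ and $F=(F_j)_{j\ge0}$ of measurable functions, set
$$
\|g\|_P=\inf\Big\{\lambda>0:\ \sum_{j\ge J_P}\inf\Big\{\mu>0:\ \varrho\Big(\frac{g_j\chi_P}{\lambda\mu^{\beta}}\Big)\le1\Big\}\le1\Big\},
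$$
$$
\|F\|=\sup_{P\text{ dyadic}}\frac{\|(2^{js}F_j)_j\|_P}{\phi(P)}.
$$
Thus $\|g\|_P$ is the $\ell^{q(\cdot)}(L^{p(\cdot)}(P))$ quasi-norm of $(g_j)_{j\ge J_P}$.

A pair $(\varphi,\Phi)$ of Schwartz functions is *admissible* if:

- $\hat\varphi$ is supported in $\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$;
- $\hat\Phi$ is supported in $\{|\xi|\le2\}$ and has no zero in $\{|\xi|\le5/3\}$.

Here $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Put $\varphi_0=\Phi$ and $\varphi_j=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$. Let $(\psi,\Psi)$ be an admissible pair with $\sum_{j\ge0}\hat\varphi_j\hat\psi_j=1$; one always exists [FJ2, pp. 130–131].

For $f\in\mathcal S'$, and for complex sequences $t=(t_Q)$ indexed by $Q\in\bigcup_{j\ge0}\mathcal D_j$, put
$$
\|f\|_B=\|(\varphi_j*f)_j\|,\qquad \|t\|_b=\|(\mathbf t_j)_j\|,\quad\text{where }\ \mathbf t_j=\sum_{Q\in\mathcal D_j}|t_Q||Q|^{-1/2}\chi_Q .
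$$
Finiteness of these quantities defines $B=B^{s(\cdot),\phi}_{p(\cdot),q(\cdot)}(\mathbb R^n)$ and $b=b^{s(\cdot),\phi}_{p(\cdot),q(\cdot)}(\mathbb R^n)$. Finally, for $Q\in\mathcal D_j$, let
$$
(S_\varphi f)_Q=|Q|^{1/2}\varphi_j*f(x_Q),\qquad \psi_Q=|Q|^{1/2}\psi_j(\cdot-x_Q),\qquad T_\psi t=\sum_Qt_Q\psi_Q .
$$

**Theorem 1** ([YZY, Theorem 3.3]). *The operators $S_\varphi:B\to b$ and $T_\psi:b\to B$ are bounded, and $T_\psi S_\varphi$ is the identity on $B$. The space $B$ does not depend on the admissible pair.*

### 1.2. Previous proofs

For constant exponents the theorem is due to Frazier and Jawerth [FJ1, FJ2] when $\phi\equiv1$, and to Yuan, Sickel and Yang [YSY] when $\phi(P)$ is a power of $|P|$. Almeida and Hästö [AH] introduced the variable spaces with $\phi\equiv1$. Theorem 1 was proved in [YZY]. Related scales were treated by Drihem [D] and by Drihem and Zeghad [DZ]. There are also 2-microlocal [WYYZ, G] and matrix-weighted [YYZ] versions of the theory.

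The variable exponent proofs that I know all rest on an inequality of the type
$$
\|(\eta_{j,m}*g_j)_j\|_{\ell^{q(\cdot)}(L^{p(\cdot)})}\le C\|(g_j)_j\|_{\ell^{q(\cdot)}(L^{p(\cdot)})},\qquad \eta_{j,m}(x)=2^{jn}(1+2^j|x|)^{-m}.
$$
For $p_-\ge1$ and large $m$, this is [AH, Lemma 4.7] and [KV, Lemma 10]. It depends in turn on the boundedness of convolutions on $L^{p(\cdot)}$ [DHHR, Lemma 4.6.3]. One then localizes it to cubes, most economically as in Gonçalves [G], and reaches small exponents by convexification and the "$r$-trick" of [DHR].

In [YZY] the localization is done twice, once for $S_\varphi$ and once for the Frazier–Jawerth sequence $t^*$. That proof also uses estimates for $\|\chi_Q\|_{L^{p(\cdot)}}$, treats $q=\infty$ separately, and refers to [YSY] to finish the bound for $T_\psi$.

### 1.3. What is new

The contribution is the proof. Lemma 3 below gives a slowly varying majorant of comparable quasi-norm, and both halves of Theorem 1 then become pointwise estimates. The convolution in that lemma acts on an $L^1$ function, so Fubini's theorem replaces both convolution theorems above.

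We use no result from the theory of variable exponent spaces, not even Hölder's inequality or the quasi-triangle inequality. All exponents in $(0,\infty]$ are treated together. The argument allows unbounded exponents and needs no condition on $q$ at infinity.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 derives the four other results announced in the abstract of [YZY]. One of them, the Peetre characterization, needs a corrected parameter range when $p_->1$.

Several ingredients have known ancestors. Formula (3) is a factorization in the spirit of Calderón products. The majorant resembles the sequence $t^*$ of [FJ2] and Tao's frequency envelopes. Adding a geometric sequence to $\mu_j$ comes from [AH], and adding $(1+|x|)^{-m}$ is standard in [DHHR]. Lemma 2(a) is a form of [DHR, Lemma 6.1]. Lemma 4 is the classical absorption argument of Peetre and of Strömberg and Torchinsky, which underlies the $r$-trick. All of these steps are proved here.

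## 2. Envelopes

Implicit constants do not depend on $j$, on the cubes, or on the functions being estimated, unless we say so.

### 2.1. The quasi-norm as a pointwise inequality

A *budget of size $A\ge1$* consists of positive numbers $\mu_j$ and positive functions $u_j$, $j\ge0$, with
$$
\sum_j\mu_j\le A,\qquad \sup_j\int u_j\le A.
$$
Consider the inequality
$$
|g_j|\le\lambda\,\mu_j^{\beta}\,u_j^{\alpha}\qquad\text{a.e. on }P,\text{ for all } j\ge J_P. \tag{3}
$$

**(B1)** *If $\|g\|_P<\lambda$, then (3) holds for a budget of size $2$.* Take $\mu_j$ slightly larger than the inner infimum in the definition of $\|g\|_P$. Take $u_j$ to be $(|g_j|\chi_P/(\lambda\mu_j^\beta))^p$ plus a positive function of integral $1$. The entries with $j<J_P$ play no role and are chosen small.

**(B2)** *If (3) holds for a budget of size $A$, then $\|g\|_P\le A^\kappa\lambda$.* Indeed, $|g_j|\le A^\kappa\lambda(\mu_j/A)^\beta(u_j/A)^\alpha$ on $P$, and $\varrho((u_j/A)^\alpha)\le1$.

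**(B3)** *Budgets $(\mu^{(k)},u^{(k)})$, $k\ge0$, of bounded size can be merged.* For $\varepsilon>0$, the sums $\mu_j=\sum_k2^{-\varepsilon k}\mu_j^{(k)}$ and $u_j=\sum_k2^{-\varepsilon k}u_j^{(k)}$ form a budget of size $\lesssim_\varepsilon1$, and
$$
(\mu_j^{(k)})^\beta(u_j^{(k)})^\alpha\le2^{\varepsilon\kappa k}\mu_j^\beta u_j^\alpha .
$$

Let $\delta>0$. Applying (B1), then (B3) with $\varepsilon\kappa<\delta$, and then (B2) on each cube gives
$$
\Big\|\sum_{k\ge0}|F^{(k)}|\Big\|\lesssim_\delta\sup_{k\ge0}2^{\delta k}\|F^{(k)}\|. \tag{4}
$$
Also, for $k\ge0$, with $F_j=0$ for $j<0$,
$$
\|(F_{j+k})_j\|\le2^{-ks_-}\|F\|,\qquad \|(F_{j-k})_j\|\lesssim2^{k(s_++\tau)}\|F\|. \tag{5}
$$
Both bounds follow by renumbering the terms in the definition. For the second, also replace $P$ by its $k$-th dyadic ancestor $R$, for which $\phi(R)\lesssim2^{k\tau}\phi(P)$ by (2).

### 2.2. Tempered functions

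Put $\rho_j(x,y)=1+2^j|x-y|$, so that $\rho_j(x,z)\le\rho_j(x,y)\rho_j(y,z)$. A function $v\ge0$ is *$j$-tempered of order $d$* if
$$
v(y)\lesssim\rho_j(x,y)^d\,v(x)\qquad\text{for all }x,y.
$$
Orders add under multiplication. Such a $v$ is comparable to a constant on each $Q\in\mathcal D_j$, and
$$
\sum_{Q\in\mathcal D_j}v(x_Q)\rho_j(x,x_Q)^{-M}\lesssim v(x)\qquad\text{if }M>d+n. \tag{6}
$$

**Lemma 2.**

(a) *Let $\gamma\in\{\beta,s\}$, $\varepsilon>0$, and let $\lambda>0$ satisfy $|\log_2\lambda|\le\varepsilon j+C$. Then $\lambda^\gamma$ is $j$-tempered of order $\varepsilon(\gamma_+-\gamma_-)$.*

(b) *Let $U$ be $j$-tempered of order $m\ge n$, with $(1+|x|)^{-m}\le U(x)\lesssim2^{jn}$. Then $U^\alpha$ is $j$-tempered of order $m\alpha_+$.*

*Proof.* Fix $x\ne y$, and put $\rho=\rho_j(x,y)$ and $E=e+1/|x-y|$. Then $2^j\le\rho E$. By (1), $E^{|\gamma(x)-\gamma(y)|}\lesssim1$ for $\gamma=\alpha,\beta,s$.

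(a) We have $\lambda^{\gamma(y)-\gamma(x)}\lesssim(\rho E)^{\varepsilon|\gamma(x)-\gamma(y)|}\lesssim\rho^{\varepsilon(\gamma_+-\gamma_-)}$.

(b) Suppose first that $U(x)\ge1$, and put $t=\min\{U(x),E^n\}$. Since $U(y)\lesssim\rho^mU(x)$ and $U(y)\lesssim(\rho E)^n$, we have $U(y)\lesssim\rho^mt$. As $1\le t\le E^n$,
$$
U(y)^{\alpha(y)}\lesssim\rho^{m\alpha_+}t^{\alpha(y)}\lesssim\rho^{m\alpha_+}t^{\alpha(x)}\le\rho^{m\alpha_+}U(x)^{\alpha(x)}.
$$

If $U(x)<1\le U(y)$, then $U(y)^{\alpha(y)}/U(x)^{\alpha(x)}\le(U(y)/U(x))^{\alpha_+}\lesssim\rho^{m\alpha_+}$.

If both values are below $1$, then $|\log U(z)|\le m\log(e+|z|)$ for $z=x,y$. Hence $U(z)^{\alpha(z)}\approx U(z)^{\alpha_\infty}$ by (1), and the ratio is $\lesssim\rho^{m\alpha_\infty}\le\rho^{m\alpha_+}$. ∎

### 2.3. The key lemma

Fix $a>n/p_-+\tau$. The *envelope* of a sequence $F$ is the sequence $w$ defined by
$$
2^{js(x)}w_j(x)=\sup_{Q\in\mathcal D_j}\rho_j(x,x_Q)^{-a}\Big(\frac1{|Q|}\int_Q|2^{js}F_j|^r\Big)^{1/r}.
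$$
By construction, $2^{js}w_j$ is $j$-tempered of order $a$. By Lemma 2(a), $w_j$ is $j$-tempered of order $d=a+s_+-s_-$, and
$$
\frac1{|Q|}\int_Q|F_j|^r\lesssim w_j(x)^r\qquad(x\in Q\in\mathcal D_j). \tag{7}
$$

Call a budget $(\mu,U)$ *regular* if its size is $\lesssim1$, $\mu_j\ge2^{-j}$, and $U_j$ satisfies the hypotheses of Lemma 2(b) with $m=n+1$.

**Lemma 3.** *Let $\|F\|<\infty$, and let $w$ be the envelope of $F$. For every dyadic cube $P$ there is a regular budget $(\mu,U)$ such that*
$$
2^{js}w_j\lesssim\|F\|\,\phi(P)\,\mu_j^\beta U_j^\alpha\qquad\text{everywhere on }P,\text{ for all }j\ge J_P. \tag{8}
$$
*Consequently, for a fixed $c>0$,*
$$
\|w\|\lesssim\|F\|,\qquad w_j(x)\lesssim\|F\|\,2^{jc}(1+|x|)^c. \tag{9}
$$

*Proof.* We may assume $\|F\|=1$. Put $g_j=2^{js}F_j$, and choose $\varepsilon\in(0,1]$ with $n\alpha_++\tau+2\varepsilon\kappa\le a$.

For each $k\ge0$, the ball $\{|y-x_P|\le2^k\ell(P)\}$ is covered by $3^n$ dyadic cubes $R$, namely the $k$-th ancestor of $P$ and its neighbours. They satisfy $J_R\le J_P$ and $\phi(R)\lesssim2^{k\tau}\phi(P)$. Apply (B1) on each $R$ with $\lambda=2\phi(R)$, add the $3^n$ budgets, and merge over $k$ by (B3). Using for each $y$ the smallest of these balls that contains it, we get a budget $(\mu,u)$ of size $\lesssim1$ with
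$$
|g_j|\lesssim\phi(P)\,\omega^{\tau+\varepsilon\kappa}\mu_j^\beta u_j^\alpha\quad\text{a.e. on }\mathbb R^n\quad(j\ge J_P),
\qquad \omega(y)=1+\frac{|y-x_P|}{\ell(P)}.
$$

Increase $\mu_j$ by $2^{-\varepsilon j}$. With $m=n+\varepsilon$, define
$$
U_j(x)=\int2^{jn}\rho_j(x,y)^{-m}u_j(y)\,dy+(1+|x|)^{-m}.
$$
By Fubini's theorem, $\int U_j\lesssim1$. Directly from the formula, $U_j$ is $j$-tempered of order $m$ and $(1+|x|)^{-m}\le U_j\lesssim2^{jn}$. So $(\mu,U)$ is regular. The formula also shows that the mean of $u_j$ over any $Q\in\mathcal D_j$ is $\lesssim\inf_QU_j$.

Let $j\ge J_P$. Then $\omega$ is $j$-tempered of order $1$. By Lemma 2, the function
$$
V_j=\phi(P)\,\omega^{\tau+\varepsilon\kappa}\mu_j^\beta U_j^\alpha
$$
is $j$-tempered of order $\tau+\varepsilon\kappa+\varepsilon\beta_++m\alpha_+\le a$. Since $0\le r\alpha\le1$,
$$
|g_j|^r\lesssim V_j^r(u_j/U_j)^{r\alpha}\le V_j^r(1+u_j/U_j)\qquad\text{a.e.}
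$$
Averaging over $Q\in\mathcal D_j$ gives, for every $x$,
$$
\Big(\frac1{|Q|}\int_Q|g_j|^r\Big)^{1/r}\lesssim V_j(x_Q)\lesssim\rho_j(x,x_Q)^aV_j(x).
$$
Thus $2^{js}w_j\lesssim V_j$. As $\omega\lesssim1$ on $P$, this proves (8).

The first bound in (9) follows from (8) and (B2). For the second, use (8) at the point $0\in P=[0,1)^n$, and then the temperedness of $w_j$. ∎

**Lemma 4.** *Let $\|F\|<\infty$. Suppose that $F_j$ is constant on each cube of $\mathcal D_j$, or that $F_j\in\mathcal S'$ has Fourier support in $\{|\xi|\le2^{j+1}\}$. Then $|F_j|\lesssim w_j$ everywhere.*

*Proof.* The first case is (7). In the second case we use only (7) and the temperedness of $w_j$, so by dilation we may take $j=0$. Write $f=F_0$ and $v=w_0$. If $v$ vanishes somewhere, then $v\equiv0$ and $f\equiv0$. So assume $v>0$.

Fix $\theta\in\mathcal S$ with $\hat\theta=1$ on $\{|\xi|\le2\}$, so that $f=\theta*f$. Both $f$ and $1/v$ grow at most polynomially. Hence there is an $N$, depending on $f$, such that
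$$
H_\delta=\sup_x\frac{|f(x)|}{v(x)(1+\delta|x|)^N}<\infty\qquad\text{for all }\delta>0.
$$
Insert the bound $|f(y)|\le H_\delta^{1-r}(|f(y)|/v(y))^r\,v(y)(1+\delta|y|)^N$ into $f=\theta*f$. This gives
$$
\frac{|f(x)|}{v(x)(1+\delta|x|)^N}\lesssim H_\delta^{1-r}C_\delta\int\frac{(|f(y)|/v(y))^r}{(1+|x-y|)^{n+1}}\,dy\lesssim H_\delta^{1-r}C_\delta,
$$
where $C_\delta=\sup_z|\theta(z)|(1+|z|)^{d+n+1}(1+\delta|z|)^N$, and the last step uses (7) on each unit cube.

Thus $H_\delta^r\lesssim C_\delta$, with a constant independent of $N$ and $\delta$. As $\delta\to0$, the rapid decay of $\theta$ gives $C_\delta\to C_0$, and $C_0$ does not depend on $N$. Therefore $|f|\lesssim v$. ∎

## 3. Proof of Theorem 1

**The operator $S_\varphi$.** Let $f\in B$, let $t=S_\varphi f$, and let $w$ be the envelope of $(\varphi_j*f)_j$. For $x\in Q\in\mathcal D_j$, Lemma 4 gives
$$
\mathbf t_j(x)=|\varphi_j*f(x_Q)|\lesssim w_j(x_Q)\lesssim w_j(x).
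$$
By (9), $\|t\|_b\lesssim\|w\|\lesssim\|f\|_B$.

**The operator $T_\psi$.** Let $t\in b$, and let $w$ be the envelope of $(\mathbf t_j)_j$. Then $|t_Q|\lesssim|Q|^{1/2}w_j(x_Q)$ for $Q\in\mathcal D_j$.

Let $h\in\mathcal S$. For $j\ge1$, $\hat\psi_j$ vanishes on $\{|\xi|<2^{j-1}\}$. So every Schwartz seminorm of $\hat\psi_j(\xi)\hat h(-\xi)$ is $O(2^{-jM})$ for every $M$, and hence
$$
|\langle\psi_j(\cdot-y),h\rangle|\le C_{h,M}\,2^{-jM}(1+|y|)^{-M}. \tag{10}
$$
With the growth bound in (9), this shows that $\sum_Qt_Q\langle\psi_Q,h\rangle$ converges absolutely. So $T_\psi t$ converges in $\mathcal S'$.

Let $Q\in\mathcal D_k$. If $|j-k|>1$, the Fourier supports give $\varphi_j*\psi_Q=0$. If $|j-k|\le1$, scaling gives $|\varphi_j*\psi_Q(x)|\lesssim|Q|^{-1/2}\rho_k(x,x_Q)^{-M}$ for every $M$. By (6), with $w_{-1}=0$,
$$
|\varphi_j*T_\psi t|\lesssim w_{j-1}+w_j+w_{j+1}.
$$
Now (4), (5) and (9) give $\|T_\psi t\|_B\lesssim\|w\|\lesssim\|t\|_b$.

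**The identity.** We recall the argument of Frazier and Jawerth. Poisson's formula reads
$$
\sum_{Q\in\mathcal D_j}|Q|\,\delta_{x_Q}=\sum_{l\in\mathbb Z^n}e^{2\pi i2^jl\cdot x}.
$$
Multiply it by $\varphi_j*f$ and convolve with $\psi_j$. Since $2\pi>4$, the Fourier supports show that the terms with $l\ne0$ vanish. So
$$
\sum_{Q\in\mathcal D_j}(S_\varphi f)_Q\psi_Q=\psi_j*\varphi_j*f.
$$
Summing over $j$ gives $T_\psi S_\varphi f=f$.

**Independence of the pair.** The bound for $T_\psi$ did not use the relation between $\varphi$ and $\psi$. It therefore holds for the space $\tilde B$ defined by any other admissible pair. Hence
$$
\|f\|_{\tilde B}=\|T_\psi S_\varphi f\|_{\tilde B}\lesssim\|S_\varphi f\|_b\lesssim\|f\|_B,
$$
and the converse follows by symmetry. ∎

## 4. The other results of Yang, Zhuo and Yuan

### 4.1. Peetre maximal functions

**Theorem 5.** *Let $a>n/p_-+\tau$. For $f\in\mathcal S'$ put $f_j^*(x)=\sup_y2^{js(y)}|\varphi_j*f(y)|\rho_j(x,y)^{-a}$. Then*
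$$
\sup_P\phi(P)^{-1}\|(f_j^*)_j\|_P\approx\|f\|_B.
$$

*Proof.* The inequality $\ge$ is trivial. For $f\in B$, let $w$ be the envelope of $(\varphi_j*f)_j$. Since $2^{js}w_j$ is $j$-tempered of order $a$, Lemma 4 gives $f_j^*\lesssim2^{js}w_j$. Apply (9). ∎

**Remark.** Theorem 5.1 in the arXiv version of [YZY] is stated for $a>(n+\tau)/p_-$. Our range contains that one when $p_-\le1$ or $\tau=0$. For $p_->1$ the statement given there can fail.

Take $n=1$, $p=q=4$, $s=0$ and $\phi(x,\ell)=(1+|x|+\ell)^3$. Then $\tau=3$, and the stated range is $a>1$. Let $f(x)=x^2$. We have $\varphi_j*f=0$ for $j\ge1$, while $\Phi*f$ is a polynomial of degree exactly $2$. So $\|\Phi*f\|_{L^4(P)}\lesssim\phi(P)$, and $f\in B$. But $f_0^*\equiv\infty$ for $1<a<2$.

### 4.2. The Sobolev embedding

**Theorem 6** ([YZY, Theorem 4.3]). *Let $(p_0,q,s_0)$ and $(p_1,q,s_1)$ satisfy our hypotheses, with $s_1\le s_0$ and $s_0-n/p_0=s_1-n/p_1$. Then*
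$$
B^{s_0(\cdot),\phi}_{p_0(\cdot),q(\cdot)}\hookrightarrow B^{s_1(\cdot),\phi}_{p_1(\cdot),q(\cdot)}.
$$

*Proof.* Put $\alpha_i=1/p_i$, so that $\alpha_0\ge\alpha_1$. Let $f$ have quasi-norm $1$ in the first space. By Lemma 4 and (8), on $P$ and for $j\ge J_P$,
$$
2^{js_1}|\varphi_j*f|\lesssim\phi(P)\mu_j^\beta U_j^{\alpha_1}(2^{-jn}U_j)^{\alpha_0-\alpha_1}\lesssim\phi(P)\mu_j^\beta U_j^{\alpha_1}.
$$
Apply (B2). ∎

### 4.3. Atoms

Let $K,L\ge0$ be integers. A *$(K,L)$-atom* for $Q\in\mathcal D_j$ is a function $a_Q$ such that:

- $a_Q$ is supported in $3Q$;
- $|\partial^\nu a_Q|\le2^{j|\nu|}|Q|^{-1/2}$ for $|\nu|\le K$;
- if $j\ge1$, then $\int x^\nu a_Q\,dx=0$ for $|\nu|<L$.

Negative $L$, allowed in [YZY], gives the same atoms as $L=0$.

**Theorem 7** ([YZY, Theorem 5.9]).

(i) *Let $K>s_++\tau$ and $L>n/r-n-s_-$. If $t\in b$ and the $a_Q$ are $(K,L)$-atoms, then $f=\sum t_Qa_Q$ converges in $\mathcal S'$ and $\|f\|_B\lesssim\|t\|_b$.*

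(ii) *For any $K$ and $L$, every $f\in B$ can be written as $\sum t_Qa_Q$ with $(K,L)$-atoms and $\|t\|_b\lesssim\|f\|_B$.*

*Proof.* (i) We use the standard Taylor estimates [FJ1, Lemma 3.3]. For $k\ge0$ and every $M$,
$$
|Q|^{1/2}|\varphi_j*a_Q(x)|\lesssim
\begin{cases}
2^{-kK}\rho_{j-k}(x,x_Q)^{-M},&Q\in\mathcal D_{j-k},\ k\le j,\\
2^{-k(L+n)}\rho_j(x,x_Q)^{-M},&Q\in\mathcal D_{j+k}.
\end{cases}
$$
The first comes from expanding $a_Q$ and using the vanishing moments of $\varphi_j$. The second comes from expanding $\varphi_j$ and using those of $a_Q$.

Let $w^{(k)}$ be the envelope of the shifted sequence $(\mathbf t_{j+k})_j$. By (5) and (9), $\|w^{(k)}\|\lesssim2^{-ks_-}\|t\|_b$. For $R\in\mathcal D_j$, the inclusion $\ell^r\subset\ell^1$ and (7) give
$$
\sum_{Q\in\mathcal D_{j+k},\,Q\subset R}|t_Q||Q|^{-1/2}\le\Big(\frac{2^{kn}}{|R|}\int_R\mathbf t_{j+k}^r\Big)^{1/r}\lesssim2^{kn/r}w_j^{(k)}(x_R).
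$$
Hence, by (6),
$$
H_j:=\sum_Q|t_Q||\varphi_j*a_Q|\lesssim\sum_{k=0}^j2^{-kK}w^{(0)}_{j-k}+\sum_{k\ge1}2^{-k(L+n-n/r)}w^{(k)}_j.
$$
As sequences in $j$, the $k$-th terms of these two sums have quasi-norms
$$
\lesssim2^{-k(K-s_+-\tau)}\|t\|_b\qquad\text{and}\qquad\lesssim2^{-k(L+n-n/r+s_-)}\|t\|_b.
$$
So (4) gives $\|(H_j)_j\|\lesssim\|t\|_b$.

The growth bound in (9) likewise gives $H_j(y)\lesssim\|t\|_b\,(j+1)2^{jc}(1+|y|)^c$. Since $a_Q=\sum_j\psi_j*\varphi_j*a_Q$, estimate (10) yields, for $h\in\mathcal S$,
$$
\sum_Q|t_Q||\langle a_Q,h\rangle|\le\sum_j\int H_j(y)\,|\langle\psi_j(\cdot-y),h\rangle|\,dy<\infty.
$$
Thus the series converges in $\mathcal S'$, and $|\varphi_j*f|\le H_j$.

(ii) We follow the classical construction of [FJ2]. Take $\theta_0\in C_c^\infty(\{|x|<1\})$ with $\hat\theta_0\ne0$ on $\{|\xi|\le2\}$. Put $\theta_j=2^{jn}(\Delta^L\theta_0)(2^j\cdot)$ for $j\ge1$, and define $\zeta_j$ by $\hat\zeta_j=\hat\psi_j/\hat\theta_j$. For $j\ge1$, the $\zeta_j$ are $L^1$-normalized dilates of one Schwartz function.

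With $G_j=\zeta_j*\varphi_j*f$ we have $f=\sum_j\theta_j*G_j$. If $w$ is the envelope of $(\varphi_j*f)_j$, then $|G_j|\lesssim|\zeta_j|*w_j\lesssim w_j$. For $Q\in\mathcal D_j$, put
$$
t_Q=C|Q|^{1/2}w_j(x_Q),\qquad a_Q=t_Q^{-1}\,\theta_j*(G_j\chi_Q).
$$
If $t_Q=0$, then $G_j=0$ and we take $a_Q=0$. For large $C$ these are $(K,L)$-atoms, and $f=\sum_j\sum_{Q\in\mathcal D_j}t_Qa_Q$. Finally $\mathbf t_j\lesssim w_j$, so $\|t\|_b\lesssim\|f\|_B$. ∎

### 4.4. Traces

Let $n\ge2$ and write $x=(x',x_n)$. Let $B'$ and $b'$ be the spaces on $\mathbb R^{n-1}$ with exponents $p(\cdot,0)$ and $q(\cdot,0)$, smoothness $s'=(s-\alpha)(\cdot,0)$, and $\phi'(P')=\phi(P'\times[0,\ell(P')))$. These data again satisfy (1) and (2).

**Theorem 8** ([YZY, Theorem 6.1]). *Suppose that*
$$
\delta:=s_--1/p_--(n-1)(1/r-1)>0.
$$
*Then each $f\in B$ is given by a continuous map $x_n\mapsto f(\cdot,x_n)\in L^1_{\rm loc}(\mathbb R^{n-1})$. The trace $\operatorname{Tr}f=f(\cdot,0)$ equals $\sum t_Qa_Q(\cdot,0)$ for every decomposition as in Theorem 7(i). The operator $\operatorname{Tr}$ maps $B$ boundedly onto $B'$.*

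*Proof.* For a regular budget put $Y_j=2^{-j}U_j$. By temperedness, $U_j$ changes by a bounded factor when $x_n$ moves by at most $2^{-j}$. Hence
$$
\sup_{x_n}\int Y_j(x',x_n)\,dx'\lesssim1,\qquad Y_j\lesssim2^{j(n-1)}. \tag{11}
$$

*Existence.* Let $f=\sum t_Qa_Q$ as in Theorem 7(i), and let $w$ be the envelope of $(\mathbf t_j)_j$. The functions $f_j=\sum_{Q\in\mathcal D_j}t_Qa_Q$ are continuous, and $|f_j|\lesssim w_j$. On a unit dyadic cube, with constants depending on the cube and on $t$, (8) and (11) give
$$
|f_j|\lesssim2^{-j(s-\alpha)}Y_j^\alpha\le2^{-j(s_--\alpha_+)}(1+Y_j^{1/r})\lesssim2^{-j\delta}(1+Y_j).
$$
So $\sum_jf_j(\cdot,x_n)$ converges in $L^1_{\rm loc}(\mathbb R^{n-1})$, locally uniformly in $x_n$. This proves the first two assertions.

Since $\delta>0$, Theorem 7(i) applies with $L=0$ in both $B$ and $B'$. Fix $K$ large enough for both spaces.

*Boundedness.* Choose a decomposition into $(K,0)$-atoms with $\|t\|_b\lesssim\|f\|_B$. Let $Q'\subset\mathbb R^{n-1}$ be dyadic of side $2^{-j}$. Sum $t_Qa_Q(\cdot,0)$ over the cubes $Q\in\mathcal D_j$ that project onto $Q'$. At most four terms are nonzero. So the sum has the form $t'_{Q'}a'_{Q'}$, where $a'_{Q'}$ is a $(K,0)$-atom and $t'_{Q'}=C|Q'|^{1/2}w_j(x_{Q'},0)$.

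Given a dyadic $P'$, apply (8) with $P=P'\times[0,\ell(P'))$. On $P'$, for $j\ge J_{P'}$, we get
$$
2^{js'}\mathbf t'_j\lesssim\|t\|_b\,\phi'(P')\,\mu_j^{\beta(\cdot,0)}\,Y_j(\cdot,0)^{\alpha(\cdot,0)}.
$$
By (11) and (B2), $\|t'\|_{b'}\lesssim\|t\|_b$. Theorem 7(i) now gives $\|\operatorname{Tr}f\|_{B'}\lesssim\|f\|_B$.

*Surjectivity.* Let $\|g\|_{B'}=1$. Write $g=\sum t'_{Q'}a'_{Q'}$ with $(K,0)$-atoms and $\|t'\|_{b'}\lesssim1$. Take $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$. For $Q=Q'\times[0,\ell)$ with $\ell=\ell(Q')$, put
$$
t_Q=C\ell^{1/2}t'_{Q'},\qquad a_Q(x)=C^{-1}\ell^{-1/2}a'_{Q'}(x')\,\eta(x_n/\ell).
$$
Put $t_Q=0$ for all other cubes. For large $C$ the $a_Q$ are $(K,0)$-atoms, and $\sum t_Qa_Q(\cdot,0)=g$. It remains to show that $\|t\|_b\lesssim1$.

We have $\mathbf t_j(x)=C\mathbf t'_j(x')\chi_{[0,2^{-j})}(x_n)$, so only cubes $P=P'\times[0,\ell(P'))$ contribute to $\|t\|_b$. Let $(\mu,U')$ be the regular budget on $\mathbb R^{n-1}$ that Lemma 3 gives for $(\mathbf t'_j)_j$ and $P'$. Put
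$$
U_j(x)=\frac{2^jU'_j(x')}{(1+2^j|x_n|)^2}+(1+|x|)^{-n-2},\qquad v_j=2^{-js}\phi(P)\,\mu_j^\beta U_j^\alpha.
$$
Then $(\mu,U)$ is a budget of size $\lesssim1$. By Lemma 2 with $m=n+2$, the function $v_j$ is $j$-tempered of a fixed order.

Let $j\ge J_P$. Since $U_j(x',0)\ge2^jU'_j(x')$, Lemma 4 and (8) give $\mathbf t'_j(x')\lesssim v_j(x',0)$ on $P'$. By temperedness, $\mathbf t_j\lesssim v_j$ on $P$. Now (B2) gives $\|t\|_b\lesssim1$. ∎

## References

- **[AH]** A. Almeida, P. Hästö, *Besov spaces with variable smoothness and integrability*, J. Funct. Anal. 258 (2010), 1628–1655.
- **[DHHR]** L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.
- **[DHR]** L. Diening, P. Hästö, S. Roudenko, *Function spaces of variable smoothness and integrability*, J. Funct. Anal. 256 (2009), 1731–1768.
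- **[D]** D. Drihem, *Some characterizations of variable Besov-type spaces*, Ann. Funct. Anal. 6 (2015), no. 4, 255–288.
- **[DZ]** D. Drihem, Z. Zeghad, *Variable Besov-type spaces*, arXiv:2101.06670.
- **[FJ1]** M. Frazier, B. Jawerth, *Decomposition of Besov spaces*, Indiana Univ. Math. J. 34 (1985), 777–799.
- **[FJ2]** M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.
- **[G]** H. F. Gonçalves, *Non-smooth atomic decomposition of variable 2-microlocal Besov-type and Triebel–Lizorkin-type spaces*, arXiv:2011.08490.
- **[KV]** H. Kempka, J. Vybíral, *Spaces of variable smoothness and integrability: characterizations by local means and ball means of differences*, J. Fourier Anal. Appl. 18 (2012), 852–891.
- **[WYYZ]** S. Wu, D. Yang, W. Yuan, C. Zhuo, *Variable 2-microlocal Besov–Triebel–Lizorkin-type spaces*, Acta Math. Sin. (Engl. Ser.) 34 (2018), 699–748.
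- **[YSY]** W. Yuan, W. Sickel, D. Yang, *Morrey and Campanato Meet Besov, Lizorkin and Triebel*, Lecture Notes in Math. 2005, Springer, 2010.
- **[YYZ]** D. Yang, W. Yuan, Z. Zeng, *Matrix-weighted variable Besov spaces*, arXiv:2509.07786.
- **[YZY]** D. Yang, C. Zhuo, W. Yuan, *Besov-type spaces with variable smoothness and integrability*, J. Funct. Anal. 269 (2015), 1840–1898; arXiv:1503.04512. Theorem numbers refer to the arXiv version.
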